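\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\B{\mathbb{B}}
\def\af{\mathrm{af}}
\def\Inv{\mathrm{Inv}}
\def\a{\alpha}
\def\e{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{Garsia-Little relations and the Lam-Postnikov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Postnikov conjectured that the nilCoxeter algebra of every Weyl
group contains a commutative subalgebra, generated in the degrees given
by the exponents, whose Hilbert series counts the upper order ideals of
positive roots. We disprove this using affine Garsia-Little relations.
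There is no such subalgebra in type $D_4$, and the candidate proposed by
Lam has the wrong Hilbert series in types $B_n$ and $D_n$ for all
$n\ge4$, and in types $E_6$, $E_7$, $E_8$ and $F_4$.
\end{abstract}
\maketitle

\section{Introduction}

Fomin and Stanley~\cite{FS} explained the symmetry of the Stanley
symmetric functions by exhibiting a commutative subalgebra of the
nilCoxeter algebra of $S_n$. This {\it Fomin-Stanley algebra} has
generators in degrees $1,2,\dotsc,n-1$ and a basis indexed by the
partitions inside a staircase, so its dimension is a Catalan number.
Fomin and Kirillov~\cite{FK} found an analogue for signed permutations.
The degrees of the generators are the exponents of $S_n$, and the
partitions are the upper order ideals of its root poset. Lam and
Postnikov conjectured that a subalgebra with the corresponding
properties exists for every Weyl group; see~\cite{Lam2}.

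Lam~\cite{Lam2} also proposed a uniform construction. By work of
Peterson~\cite{Pet} and Lam~\cite{Lam}, the homology of the affine
Grassmannian is a commutative subalgebra $\B_\af$ of the affine
nilCoxeter algebra. Explicit generators are known in the classical
types~\cite{Lam,LSS,Pon}. Setting the affine generator equal to zero
produces a commutative subalgebra $\B$ of the finite nilCoxeter algebra,
with generators in the required degrees. In type $A$ it is the algebra
of Fomin and Stanley.

The purpose of this paper is to show that the conjecture is false. We
prove that $\B$ is too large in degree $h$, the Coxeter number, for
every irreducible root system other than $A_n$, $C_n$, $B_3$ and $G_2$.
In type $D_4$ we prove in addition that no other subalgebra can take its
place.

Our method comes from the paper~\cite{LS} of Lam and Shimozono.
Extending an algorithm of Little~\cite{Lit}, they viewed the Bruhat
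covers of an affine permutation $v$ as reduced words for $v$ with one
extra marked letter, and obtained linear relations among the affine
Stanley symmetric functions of these covers. They then solved such
relations simultaneously in order to eliminate unwanted terms. The same
relations, in a type-free form, cut out $\B_\af$. We apply them to an
element $v$ of the {\it finite} Weyl group and eliminate the terms whose
marked letter is $0$. For a well chosen $v$ there are three such terms
and three independent equations. As a result, a relation of degree $h$
which the conjecture requires cannot exist.

We do not determine the Hilbert series of $\B$ beyond degree $h$, and we
rule out subalgebras other than $\B$ only in type $D_4$.

\section{Fomin-Stanley algebras}

\subsection{Affine Weyl group}
Let $\Phi$ be an irreducible reduced crystallographic root system with
simple roots $\a_1,\dotsc,\a_n$, numbered as in~\cite{Bou}. Let $W$ be
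its Weyl group, $\theta$ its highest root and $h$ its Coxeter number.
When all roots have the same length we call them long. The positive
roots $\Phi^+$ are ordered by $\a\le\beta$ if $\beta-\a$ is a
nonnegative combination of simple roots. An {\it ideal} will always mean
an upper order ideal of $\Phi^+$.

The affine Weyl group $W_\af$ has simple reflections $s_0,\dotsc,s_n$
and acts on the real affine roots $\a+p\delta$, where $\a\in\Phi$ and
$p\in\Z$. Such a root is positive if $p>0$, or if $p=0$ and $\a>0$. Its
{\it finite part} is $\overline{\a+p\delta}=\a$. We have
$\a_0=\delta-\theta$, and we write $r_\beta$ for the reflection in
$\beta$. The group fixes $\delta$, and for $\a\in\Phi$ and $\mu$ in the
coroot lattice,
\[
s_0\a=r_\theta\a+\langle\theta^\vee,\a\rangle\delta,
\qquad t_\mu\a=\a-\langle\mu,\a\rangle\delta .
\]

Let $\Inv(w)$ be the set of positive roots which $w$ makes negative. One
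has $\ell(xy)=\ell(x)+\ell(y)$ if and only if $\Inv(x)$ and
$\Inv(y^{-1})$ are disjoint. In this case we call $x$ a {\it prefix} and
$y$ a {\it suffix} of $xy$, and
\begin{equation}\label{e:inv}
\Inv(xy)=\Inv(y)\sqcup y^{-1}\Inv(x).
\end{equation}
An element is {\it Grassmannian} if it is shortest in its coset $wW$, or
equivalently if none of its inversions lies in $\Phi$. Bruhat covers are
denoted $v\lessdot w$. We refer to~\cite{BB} for standard facts on
Coxeter groups.

\subsection{Garsia-Little relations}
The {\it affine nilCoxeter algebra} $\A_\af$ has a $\Q$-basis
$\{A_w\mid w\in W_\af\}$, where $A_xA_y$ is $A_{xy}$ if the lengths add
and is zero otherwise. It is graded by length. We write $A_i=A_{s_i}$,
and $Y[w]$ for the coefficient of $A_w$ in $Y$. The $A_w$ with $w\in W$
span the finite nilCoxeter algebra $\A$. Let $\pi:\A_\af\to\A$ be the
algebra homomorphism which fixes $\A$ and sends $A_0$ to zero.

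\begin{defi}
The {\it affine Fomin-Stanley algebra} $\B_\af$ is the set of
$Y\in\A_\af$ such that
\begin{equation}\label{e:GL}
\sum_{\substack{\beta>0\\ vr_\beta\gtrdot v}}
Y[vr_\beta]\;\overline\beta^{\,\vee}=0
\qquad\text{for all $v\in W_\af$.}
\end{equation}
The {\it finite Fomin-Stanley algebra} is $\B=\pi(\B_\af)$.
\end{defi}

We call \eqref{e:GL} the {\it Garsia-Little relations}. In type $A$, if
$Y[w]$ is the coefficient of a fixed monomial in the affine Stanley
symmetric function of $w$, then the coordinates of \eqref{e:GL} are the
affine Garsia-Little formula of~\cite{LS}.

In~\cite{Lam,Lam2} the algebra $\B_\af$ is defined inside the nilHecke
ring by the condition that $Y\lambda$ evaluates to zero at the origin
for every finite weight $\lambda$. This is the same as \eqref{e:GL}, by
the commutation rule
\[
A_w\lambda=(w\lambda)A_w+\sum_{wr_\beta\lessdot w}
\langle\overline\beta^{\,\vee},\lambda\rangle A_{wr_\beta}.
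\]
Peterson and Lam identify $\B_\af$ with the homology of the affine
Grassmannian, whose rational ring structure is classical~\cite{Bot}. We
use their theorem in the following form.

\begin{thm}[\cite{Pet,Lam,Lam2}]\label{t:Pet}\
\begin{enumerate}
\item $\B_\af$ is a graded commutative subalgebra of $\A_\af$. It is a
polynomial ring on $n$ homogeneous generators whose degrees are the
exponents of $W$.
\item $\B_\af$ has a homogeneous basis $\{j_x\}$ indexed by the
Grassmannian elements, such that $j_x-A_x$ is a combination of $A_w$
with $w$ not Grassmannian.
\end{enumerate}
\end{thm}

Define positive integers $m_i$ by $m_0=1$ and
$\theta^\vee=\sum_{i=1}^n m_i\a_i^\vee$. By \eqref{e:GL} with $v=1$, the
degree one part of $\B_\af$ is spanned by
\[
U=m_0A_0+m_1A_1+\dotsb+m_nA_n .
\]

\section{The Lam-Postnikov conjecture}

\begin{conj}[Lam and Postnikov; see \cite{Lam2}]\label{c:LP}
For every Weyl group $W$ the algebra $\A$ contains a graded commutative
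subalgebra $\B'$ such that
\begin{enumerate}
\item $\B'$ is generated by $n$ homogeneous elements whose degrees are
the exponents of $W$;
\item for every $d$, the dimension of $\B'_d$ is the number of ideals
with $d$ elements.
\end{enumerate}
\end{conj}

The original statement is made over $\Z$ and asks also for a basis with
positivity properties. Since we shall refute the weaker statement above,
these will play no role. Lam conjectured further that one may take
$\B'=\B$, which satisfies (1) by Theorem~\ref{t:Pet}.

Call $\Phi$ {\it admissible} if it has type $B_n$ or $D_n$ with $n\ge4$,
or type $E_6$, $E_7$, $E_8$ or $F_4$. These are the types in which the
node $0$ of the affine Dynkin diagram has a single neighbor, and all
bonds at that neighbor are simple. Our main results are the following.

\begin{thm}\label{t:inj}
If $\Phi$ is admissible, then $\pi:\B_\af\to\B$ is an isomorphism in all
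degrees $d\le h$.
\end{thm}

\begin{cor}\label{c:big}
If $\Phi$ is admissible, then $\dim\B_h$ is strictly larger than the
number of ideals with $h$ elements. In particular $\B$ does not satisfy
Conjecture~\ref{c:LP}.
\end{cor}

\begin{thm}\label{t:D4}
In type $D_4$ no graded commutative subalgebra of $\A$ satisfies
conditions (1) and (2). Thus Conjecture~\ref{c:LP} is false.
\end{thm}

Theorem~\ref{t:inj} is proved in Section~\ref{s:elim} and
Theorem~\ref{t:D4} in Section~\ref{s:D4}. Corollary~\ref{c:big} follows
from Theorem~\ref{t:inj} and Lemma~\ref{l:count}.

\begin{example}\label{x:D4}
In type $D_4$ let $v=s_2s_3s_4s_2s_1$. There are three ways to insert a
marked $0$, up to commutations:
\[
\underline{0}23421,\qquad 234\underline{0}21,\qquad 23421\underline{0}.
\]
The corresponding roots $\overline\beta$ are $\e_1-\e_2$, $-\e_2-\e_3$
and $-\e_1-\e_2$, which are linearly independent. The covers of $v$ in
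$W$ are $s_1v$, $vs_2$, $vs_3$ and $vs_4$, with roots $\theta$, $\a_2$,
$\a_3$ and $\a_4$. Pairing \eqref{e:GL} with $\e_1-\e_2+\e_3$ gives
\[
2\,Y[s_0v]=2\,Y[vs_2]-Y[vs_3]-Y[vs_4]
\]
for all $Y\in\B_\af$. So $Y[s_0v]$ can be recovered from $\pi(Y)$. For
$Y=U^6$ the equation reads $2\cdot8=2\cdot40-32-32$.
\end{example}

\begin{remark}
The functional $Y\mapsto Y[w]$ on $\B_\af$ is the type-free analogue of
the affine Stanley symmetric function of $w$. Theorem~\ref{t:inj} says
that the functionals with $w\in W$ already span the rational cohomology
of the affine Grassmannian up to complex degree $h$. This fails in type
$A_2$, where $\dim(\B_\af)_3=2$ and $\dim\A_3=1$.
\end{remark}

\section{Eliminating the affine letter}\label{s:elim}

In this section $\Phi$ is admissible. Let $k$ be the neighbor of $0$ and
let $J=\{1,\dotsc,n\}\setminus\{k\}$. The root $\a_k$ is long, $m_k=2$,
and $W_J$ is the stabilizer of $\theta$ in $W$. For $\a\in\Phi^+$ the
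number $\langle\theta^\vee,\a\rangle$ is the coefficient of $\a_k$ in
$\a$. It is $2$ for $\a=\theta$, and is $0$ or $1$ otherwise. Put
$g=m_0+\dotsb+m_n$ and $e=h-g+1$. Then $e=1$ in types $D$ and $E$, $e=2$
in type $B$, and $e=4$ in type $F_4$.

Let $\beta$ be a long positive root. Its {\it level} $|\beta|$ is the
height of $\beta^\vee$ in the dual root system. The elements $v\in W$
with $v^{-1}\theta=-\beta$ form a coset $W_Jw_\beta$, where $w_\beta$
denotes the shortest one. For $v=uw_\beta$ with $u\in W_J$ we have
$\ell(v)=\ell(u)+\ell(w_\beta)$, and the roots in $\Inv(v^{-1})$ which
are orthogonal to $\theta$ are exactly those in $\Inv(u^{-1})$.

Let $i_1\dotsm i_l$ be a reduced word for such a $v$, and put
$\theta_p=s_{i_p}\dotsm s_{i_1}\theta$. Then
$\theta_p^\vee=\theta_{p-1}^\vee-c_p\a_{i_p}^\vee$, so that
\begin{equation}\label{e:walk}
\theta^\vee+\beta^\vee=\sum_{p=1}^l c_p\,\a_{i_p}^\vee,
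\qquad\text{where }
c_p=\langle\theta^\vee,s_{i_1}\dotsm s_{i_{p-1}}\a_{i_p}\rangle .
\end{equation}
The roots $s_{i_1}\dotsm s_{i_{p-1}}\a_{i_p}$ run through
$\Inv(v^{-1})$, which contains $\theta$. Hence one $c_p$ equals $2$,
exactly $\ell(u)$ of them equal $0$, and the others equal $1$. Taking
$u=1$ and comparing heights we find
\begin{equation}\label{e:length}
\ell(w_\beta)=g-2+|\beta| .
\end{equation}

From now on we fix $Y\in\B_\af$, homogeneous of degree $h$, with
$\pi(Y)=0$. For $u\in W_J$ and $\beta$ long and positive with
$\ell(u)+|\beta|=e$, define
\[
f(u,\beta)=Y[s_0uw_\beta].
\]
We first show that these few coefficients detect $Y$. The device of
multiplying by a Schubert class far from the walls is taken
from~\cite{Pet,LS2}.

\begin{lem}\label{l:detect}
If all the numbers $f(u,\beta)$ vanish, then $Y=0$.
\end{lem}
\begin{proof}
Only finitely many roots occur as inversions of elements of length $h$.
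Let $x$ be the Grassmannian element of $t_\mu W$. For $\a\in\Phi^+$ the
coefficient of $\delta$ in $x^{-1}(-\a+p\delta)$ is
$p-\langle\mu,\a\rangle$. So if $\mu$ is sufficiently dominant, then
$\Inv(x^{-1})$ contains each of these finitely many roots whose finite
part is negative.

Suppose that $y\notin W$ has length $h$ and that $A_yA_x\ne0$. Then
every inversion of $y$ has positive finite part. Choose a longest suffix
of $y$ of the form $s_0v$ with $v\in W$. By \eqref{e:inv} the root
$v^{-1}\a_0=\delta-v^{-1}\theta$ is an inversion of $y$, so
$v^{-1}\theta<0$. We claim that $y=s_0v$. Otherwise $y$ has a longer
suffix $s_is_0v$. Here $i\ne0$, and $i\notin J$ by the choice of $v$, so
$i=k$. Then $v^{-1}s_0\a_k=\delta-v^{-1}(\theta-\a_k)$ is an inversion
of $y$, so $v^{-1}(\theta-\a_k)<0$. Lemma~\ref{l:two} (see
Section~\ref{s:roots}) gives $\ell(v)\ge h-1$, which contradicts
$\ell(y)=h$. This proves the claim, and shows that $Y[y]$ is one of the
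numbers $f(u,\beta)$.

Since $Y$ also vanishes on $W$, we obtain $YA_x=0$. The $A_w$ with $w$
not Grassmannian span a left ideal, which therefore contains $Yj_x$. But
$Yj_x\in\B_\af$, so $Yj_x=0$ by Theorem~\ref{t:Pet}(2). As $\B_\af$ is a
domain, $Y=0$.
\end{proof}

The next lemma is the general form of Example~\ref{x:D4}.

\begin{lem}\label{l:three}
Suppose that $\ell(u)+|\beta|=e$, that $\beta$ is orthogonal to
$\theta$, and that $u$ is either the identity or the reflection in a
short simple root. Then $f(u,\beta)=0$.
\end{lem}
\begin{proof}
Let $v=uw_\beta$. We first show that every reduced word for $v$ contains
the letter $k$ exactly twice. In \eqref{e:walk}, if $c_p=0$ then
$\a_{i_p}$ is conjugate to the inversion of $u^{-1}$, which is short, so
$i_p\ne k$. If $c_p=2$ then $\theta_p=-\a_{i_p}$, and the remaining
steps show that $\a_{i_p}^\vee$ occurs in $\beta^\vee$. Since $\beta$ is
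orthogonal to $\theta$, the coroot $\a_k^\vee$ does not occur in
$\beta^\vee$, so again $i_p\ne k$. The number of letters $k$ is thus the
coefficient of $\a_k^\vee$ in $\theta^\vee+\beta^\vee$, which is
$m_k=2$.

Now let $y\notin W$ be a cover of $v$. In a reduced word for $y$, mark
the letter whose deletion leaves a reduced word for $v$. The marked
letter must be the only $0$. So $y=v's_0v''$ for a factorization
$v=v'v''$ in which the lengths add, and
\[
y=v\,r_{\delta-\gamma}\qquad\text{with }\gamma=(v'')^{-1}\theta .
\]
Thus $\gamma$ determines $y$. If no $k$ lies to the right of the mark
then $\gamma=\theta$. If both do then $v'\in W_J$, so $\gamma=-\beta$
and $y=s_0v$. If one does then $\gamma=t^{-1}s_k\theta$, where
$t\in W_J$ is the product of the letters following the second $k$.

This last root does not depend on the reduced word for $v$. Indeed, any
two such words are joined by Coxeter moves. The bonds at $k$ are simple
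and the number of letters $k$ is constant, so the only moves involving
$k$ are commutations with some $j\in J$, and for these
$s_js_k\theta=s_k\theta$. Call this root $\eta$. It is long, and
$\langle\theta^\vee,\eta\rangle=\langle\theta^\vee,s_k\theta\rangle=1$.

Since $\pi(Y)=0$, the relation \eqref{e:GL} for $v$ reduces to
\[
Y[vs_0]\,\theta^\vee+Y[vr_{\delta-\eta}]\,\eta^\vee
-Y[s_0v]\,\beta^\vee=0 .
\]
If $\eta$ lay in the plane spanned by the orthogonal long roots $\theta$
and $\beta$, we would have
$\langle\theta^\vee,\eta\rangle^2+\langle\beta^\vee,\eta\rangle^2=4$,
and $3$ would be the square of an integer. So the three coroots are
linearly independent, and $Y[s_0v]=0$.
\end{proof}

To spread this vanishing we use the fact that $Y$ commutes with $U$. If
$\beta$ is long, positive and not simple, and
$\langle\beta^\vee,\a_i\rangle>0$, we call $s_i\beta$ a {\it lower
neighbor} of $\beta$. It is a long positive root of level $|\beta|-1$.

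\begin{lem}\label{l:comm}
Suppose that $\ell(u)+|\beta|=e+1$ and $|\beta|\ge2$. Then
\begin{equation}\label{e:comm}
\sum_{\langle\beta^\vee,\a_i\rangle>0} m_i\,f(u,s_i\beta)
=\sum_{s_ju<u}m_j\,f(s_ju,\beta)
-\sum_{\substack{w_\beta\a_i=\a_j\\ us_j<u}} m_i\,f(us_j,\beta),
\end{equation}
where $1\le i\le n$ and $j\in J$.
\end{lem}
\begin{proof}
Let $w=uw_\beta$. We compare the coefficients of $A_{s_0w}$ in $UY$ and
$YU$.

In $UY$, the left descent $s_0$ contributes $Y[w]=0$. The reflection
$s_k$ is not a left descent, because
$w^{-1}s_0\a_k=\delta-w^{-1}(\theta-\a_k)$ is positive. For $j\in J$ we
have $s_js_0w=s_0s_juw_\beta$. So $(UY)[s_0w]$ is the first sum on the
right of \eqref{e:comm}.

In $YU$, the reflection $s_0$ is not a right descent, because the
coefficient of $\delta$ in $s_0w\a_0$ is
$1+\langle\beta^\vee,\theta\rangle>0$. For $i\ne0$ we have
$\langle\theta^\vee,w\a_i\rangle=-\langle\beta^\vee,\a_i\rangle$. If
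$\langle\beta^\vee,\a_i\rangle<0$ then $s_i$ is therefore not a descent.
If $\langle\beta^\vee,\a_i\rangle>0$ then it is a descent, and
$ws_i=uw_{s_i\beta}$. If $\langle\beta^\vee,\a_i\rangle=0$ then
$w_\beta s_i$ lies in $W_Jw_\beta$, so it equals $s_jw_\beta$ where
$\a_j=w_\beta\a_i$ and $j\in J$. In this case $ws_i=us_jw_\beta$, and
$s_i$ is a descent exactly when $us_j<u$. This accounts for the other
two sums.
\end{proof}

\begin{figure}
\[
\begin{array}{|c|c|c|c|}\hline
\text{type}&|\beta|&\beta&\text{lower neighbors}\\ \hline
D,E&2&\a_i+\a_j&\a_i,\ \ \a_j\\ \hline
B_n&2&\e_{n-1}+\e_n&\e_{n-1}-\e_n\\
&2&\e_i-\e_{i+2}&\e_i-\e_{i+1},\ \ \e_{i+1}-\e_{i+2}\\
&3&\e_{n-2}+\e_n&\e_{n-2}-\e_n,\ \ \e_{n-1}+\e_n\\
&3&\e_i-\e_{i+3}&\e_i-\e_{i+2},\ \ \e_{i+1}-\e_{i+3}\\ \hline
F_4&2&[0110]&[0100]\\
&2&[1100]&[1000],\ \ [0100]\\
&3&[0111]&[0110]\\
&3&[1110]&[1100],\ \ [0110]\\
&4&[1210]&[1110]\\
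&4&[1111]&[1110],\ \ [0111]\\
&5&[1211]&[1210],\ \ [1111]\\ \hline
\end{array}
\]
\caption{\label{f:levels} The long roots of levels $2,\dotsc,e+1$. In
type $F_4$ the brackets give the coordinates of $\beta^\vee$ in the
simple coroots.}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{t:inj}]
A nonzero element of $\ker\pi\cap\B_\af$ of degree $d<h$ gives one of
degree $h$ upon multiplication by $U^{h-d}$. So by Lemma~\ref{l:detect}
it suffices to show that $f=0$.

Let $\phi$ be a function on the long positive roots of level $p$, and
suppose that
\[
\sum_{\langle\beta^\vee,\a_i\rangle>0}m_i\,\phi(s_i\beta)=0
\qquad\text{whenever $|\beta|=p+1$.}
\]
Figure~\ref{f:levels} shows that for $p\le e$ each equation has at most
two terms, and that the two-term equations connect all the roots of
level $p$. So if $\phi$ vanishes at one root then it vanishes
identically. For $p<e$ there is also an equation with one term, and
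therefore $\phi=0$.

By \eqref{e:comm} the function $f(1,\cdot)$ satisfies these equations
with $p=e$. We exhibit a zero of it. In types $D$ and $E$,
Lemma~\ref{l:three} gives $f(1,\a_j)=0$ for $j\in J$. In type $B_n$ it
gives $f(1,\e_{n-1}+\e_n)=0$, since $\theta=\e_1+\e_2$ and $n\ge4$.

In type $F_4$ we have $k=1$, and Lemma~\ref{l:three} gives
$f(s_3,[0111])=0$. Following the steps in \eqref{e:walk} one finds
\begin{gather*}
w_{[0110]}=s_1s_2s_3s_4s_2s_3s_1s_2s_3,\\
w_{[1111]}=w_{[0110]}s_4s_1,\qquad w_{[1210]}=w_{[0110]}s_1s_2,
\end{gather*}
and hence $w_{[1111]}\a_3=\a_3$ and $w_{[1210]}\a_3=\a_4$. For both
$[1111]$ and $[1210]$, the only orthogonal short simple root is $\a_3$.
So for $u=s_3$ and these two roots, \eqref{e:comm} reads
\begin{align*}
m_4f(s_3,[1110])+m_1f(s_3,[0111])&=m_3f(1,[1111])-m_3f(1,[1111]),\\
m_2f(s_3,[1110])&=m_3f(1,[1210]).
\end{align*}
It follows that $f(1,[1210])=0$.

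Thus $f(1,\cdot)=0$ in every type. Now let $0<\ell(u)<e$. By induction
on $\ell(u)$ the right side of \eqref{e:comm} vanishes. So $f(u,\cdot)$
satisfies the equations above with $p=e-\ell(u)<e$, and is zero.
\end{proof}

\section{Commutative subalgebras in type $D_4$}\label{s:D4}

In this section $\Phi$ has type $D_4$. The exponents are $1,3,3,5$. The
first row below is read off from the root poset, and the second is given
by Theorems~\ref{t:Pet} and~\ref{t:inj}.
\[
\begin{array}{c|cccccc}
d&1&2&3&4&5&6\\ \hline
\text{ideals with $d$ elements}&1&1&3&3&4&6\\
\dim\B_d&1&1&3&3&4&7
\end{array}
\]
Suppose that $\B'$ is as in Conjecture~\ref{c:LP}. We shall show that
its generators are forced to be those of $\B$.

Write $a,b,c,z$ for $s_1,s_3,s_4,s_2$, and identify a reduced word with
the corresponding $A_w$. The descents and factorizations used below can
be checked by recording $w$ as the vector $w^{-1}(3,2,1,0)$. Right
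multiplication by $a$, $z$ or $b$ exchanges the entries in positions
$12$, $23$ or $34$, and $c$ replaces $(x_3,x_4)$ by $(-x_4,-x_3)$. The
right descents of $w$ are given by the simple roots which pair
negatively with the vector.

\begin{lem}\label{l:deg3}
We have $\B'_1=\B_1$ and $\B'_3=\B_3$. The latter space contains
\[
X=azc+cza-azb-bza+abz+zab-acz-zac .
\]
\end{lem}
\begin{proof}
Let $L$ span $\B'_1$. If $z$ does not occur in $L$, or if at most one of
$a,b,c$ does, then $L^4=0$. By condition (1), $\B'_4$ is then spanned by
the products of $L$ with the two generators of degree $3$, although it
has dimension $3$. So we may assume that
$L=\lambda_aa+\lambda_bb+\lambda_cc+z$ with $\lambda_a\lambda_b\ne0$.

Up to permutations of $a,b,c$, the $16$ elements of length $3$ are
$abc$, $bzb$, $abz$, $zab$ and $azb$. Let $Y\in\A_3$ commute with $L$.
The coefficients of $zabz$, $abcz$, $abzc$ and $abzb$ in $LY=YL$ give
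\begin{align}
Y[abz]&=Y[zab],\label{e:31}\\
\lambda_aY[bcz]+\lambda_bY[acz]+\lambda_cY[abz]&=Y[abc],\label{e:32}\\
\lambda_aY[bzc]+\lambda_bY[azc]&=\lambda_cY[abz],\label{e:33}\\
\lambda_aY[bzb]+\lambda_bY[azb]&=\lambda_bY[abz]+Y[azb].\label{e:34}
\end{align}
These equations remain true when $a,b,c$ are permuted or all the words
are reversed.

Suppose that $\lambda_c=0$. Then \eqref{e:34} gives
$Y[azc]=\lambda_aY[czc]$ and $Y[bzc]=\lambda_bY[czc]$, and \eqref{e:33}
gives $2\lambda_a\lambda_bY[czc]=0$. So $Y$ vanishes on $czc$, $azc$,
$bzc$ and their reversals. By \eqref{e:33}, \eqref{e:31} and
\eqref{e:32} it vanishes on all the other elements involving $c$. Thus
$\B'_1$ and $\B'_3$ lie in the nilCoxeter algebra of
$\langle a,z,b\rangle\cong S_4$, which has dimension $1$ in degree $6$.
There is only one generator of degree $5$, so $\dim\B'_6\le2$. This is a
contradiction, and hence $\lambda_c\ne0$.

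Reversal of words is an anti-automorphism fixing $L$. So the centralizer
of $L$ in $\A_3$ is the sum of a symmetric and an antisymmetric part.
Put
\[
M_a=\lambda_aY[bzc],\qquad M_b=\lambda_bY[cza],\qquad
M_c=\lambda_cY[azb].
\]
In either part these three numbers determine $Y$, by
\eqref{e:31}--\eqref{e:34}. If $Y$ is symmetric, then \eqref{e:33} and
\eqref{e:34} give
\[
\lambda_a\lambda_cY[bzb]=\lambda_b(M_a+M_b)+(1-\lambda_b)M_c .
\]
Exchanging $a$ and $c$ and subtracting, we obtain
\begin{equation}\label{e:half}
(1-2\lambda_b)(M_a-M_c)=0,
\end{equation}
and likewise for the permutations of $a,b,c$. If $Y$ is antisymmetric,
then $Y[bzb]=0$, and $Y[abz]=0$ by \eqref{e:31}. So \eqref{e:33} gives
$M_a=M_b=M_c$. If this common value is nonzero then \eqref{e:34} forces
$\lambda_a=\lambda_b=\lambda_c=1$. By \eqref{e:half} the whole
centralizer then has dimension at most $2$.

But the centralizer contains $\B'_3$, which has dimension $3$. So the
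antisymmetric part is zero, the numbers $M_a,M_b,M_c$ can be chosen
freely, and \eqref{e:half} gives
$\lambda_a=\lambda_b=\lambda_c=\frac12$. Therefore $2L=\pi(U)$, and both
$\B'_3$ and $\B_3$ are equal to the centralizer. The choice
$(M_a,M_b,M_c)=(0,\frac12,-\frac12)$ gives $X$.
\end{proof}

\begin{lem}\label{l:deg5}
The elements of $\A_5$ which commute with both $\pi(U)=a+b+c+2z$ and $X$
form a space of dimension at most $4$.
\end{lem}
\begin{proof}
Up to permutations of $a,b,c$, the $28$ elements of length $5$ are
\[
zbcza,\quad azbcz,\quad zabcz,\quad abcza,\quad azabc,\quad
bczbc,\quad zbczb,\quad bzcza,
\]
with orbits of sizes $3,3,1,3,3,3,6,6$. Let $Y$ commute with $\pi(U)$.
The coefficients of $azbcza$, $zabcza$, $abczab$ and $zbczab$ in the
commutator give
\begin{align*}
Y[zbcza]&=Y[azbcz],\\
2Y[abcza]&=Y[zabcz]+2Y[zbcza],\\
Y[abzab]+Y[czbza]+Y[czazb]&=Y[abcza]+Y[abczb],\\
2Y[czbza]&=Y[zbczb].
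\end{align*}
Again we may permute $a,b,c$ or reverse the words. Since $bzbcz=zbczc$,
the last equation yields $2Y[azbzc]=Y[zbczc]=2Y[bzcza]$. Hence we may
put
\[
E=Y[bzcza]=Y[azbzc]=Y[czazb],\qquad E'=Y[azczb]=Y[czbza]=Y[bzazc].
\]
Put also $C=Y[zabcz]$ and $P_a=Y[zbcza]$, and define $P_b$ and $P_c$
similarly. The equations express every coefficient of $Y$ through the
six numbers $P_a,P_b,P_c,C,E,E'$. In particular
\begin{gather*}
Y[czabz]=P_c,\qquad Y[czabc]=P_c+\tfrac12C,\qquad Y[zbczb]=2E',\\
Y[bczbc]=P_b+P_c+C-E-E' .
\end{gather*}

Now suppose that $YX=XY$. The element
\[
zaczb\cdot azc=zac\cdot zabzc=cza\cdot bczbc
\]
has the suffixes $azc$, $bzc$, $czb$, $zbc$ and the prefixes $zac$,
$cza$, $czb$, $czc$ of length $3$. Its coefficient gives
$P_b=-P_c+Y[bczbc]$, that is, $C=E+E'$. The element
\[
czabz\cdot cza=czabc\cdot zac=zbczb\cdot azc=cza\cdot bzcza
\]
has the suffixes $cza$, $zac$, $azc$, $bzc$ and the prefixes $cza$,
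$czb$, $czc$, $zbc$ of length $3$. Its coefficient gives
$2E'-\frac12C=E$. These are two independent conditions on the six
numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D4}]
By Lemma~\ref{l:deg3}, both $\B'_5$ and $\B_5$ commute with $\pi(U)$ and
$X$. Both have dimension $4$, so they coincide by Lemma~\ref{l:deg5}.
Thus $\B'$ and $\B$ agree in degrees $1$, $3$ and $5$. They are
generated in these degrees, so $\B'=\B$. But $\dim\B'_6=6$ and
$\dim\B_6=7$.
\end{proof}

\section{Two root-theoretic results}\label{s:roots}

It remains to prove the length estimate used in Lemma~\ref{l:detect} and
the count of ideals used in Corollary~\ref{c:big}. We keep the notation
of Section~\ref{s:elim}. In type $F_4$, four digits without brackets are
the coordinates of a root in the simple roots.

\begin{lem}\label{l:two}
Let $\Phi$ be admissible and $v\in W$. If $v^{-1}\theta$ and
$v^{-1}(\theta-\a_k)$ are both negative, then $\ell(v)\ge h-1$.
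\end{lem}
\begin{proof}
Write $v=uw_\beta$ with $u\in W_J$. If $\ell(u)\ge e-1$ then we are done
by \eqref{e:length}. This leaves type $B_n$ with $u=1$, and type $F_4$
with $\ell(u)\le2$.

Let $\eta=u^{-1}(\theta-\a_k)$, so that $w_\beta^{-1}\eta<0$. Since
$w_\beta^{-1}\a_j>0$ for $j\in J$, the set $\Inv(w_\beta^{-1})$ contains
every root $\a\le\eta$ in which $\a_k$ has coefficient $1$. It also
contains $\theta$. In type $B_n$ all $4n-6$ roots with coefficient $1$
are at most $\theta-\a_k$, so $\ell(v)\ge4n-5\ge2n-1$. In type $F_4$ the
root $\eta$ is one of $1342$, $1242$ and $1222$. Of the $14$ roots with
first coordinate $1$, all except $1231$, $1232$, $1242$ and $1342$ are
at most $1222$. So $\ell(v)\ge11$.
\end{proof}

\begin{lem}\label{l:count}
Let $\Phi$ be admissible and let $N=\dim(\B_\af)_h$. There are at most
$N-1$ ideals with $h$ elements.
\end{lem}
\begin{proof}
{\it Types $D$ and $E$.} Here $g=h$, and we identify roots with coroots.
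By Theorem~\ref{t:Pet}(2), $N$ is the number of Grassmannian elements of
length $h$.

An ideal $I$ is {\it abelian} if no two of its elements sum to a root.
By a theorem of Peterson (see~\cite{CP}), the set
$\{\delta-\a\mid\a\in I\}$ is then the inversion set of an element of
$W_\af$. This element is Grassmannian and has length $|I|$. On the other
hand, by \eqref{e:inv} and \eqref{e:length} each of the $n$ elements
$w_{\a_i}^{-1}s_0$ has length $h$ and inversion set
$\{\a_0\}\sqcup s_0\Inv(w_{\a_i}^{-1})$. It is Grassmannian, because no
root in $\Inv(w_{\a_i}^{-1})$ is orthogonal to $\theta$. It does not
come from an abelian ideal, because $s_0\theta=2\delta-\theta$ is one of
its inversions. So at most $N-n$ abelian ideals have $h$ elements.

Now let $I$ have $h$ elements and not be abelian. The following argument
is a case of Panyushev's correspondence for ideals of Heisenberg
type~\cite{Pan}. Choose $\beta,\gamma\in I$ whose sum is a root of the
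largest possible height. Then $\beta+\gamma=\theta$. For otherwise some
simple root pairs negatively with $\beta+\gamma$, and it can be added to
$\beta$ or to $\gamma$ to give a higher pair. Let $H$ be the set of
roots $\a$ with $\langle\theta,\a\rangle=1$, and put
\[
K=\{\theta\}\cup\{\theta-\a\mid\a\in I\cap H\}.
\]
Then $\beta,\gamma\in K$ and $|K|\le|I|$.

If a sum of two elements of $K$ is a root, then it is $\theta$.
Conversely, suppose that $\eta,\eta'\in\Phi^+$ and $\eta+\eta'\in K$. We
claim that one summand lies in $K$. If the sum is not $\theta$, then one
summand, say $\eta$, lies in $H$. The root $\theta-\eta$ exceeds
$\theta-\eta-\eta'\in I$, so $\eta\in K$. If the sum is $\theta$, then
$\eta,\eta'\in H$ and
$\langle\eta,\beta\rangle+\langle\eta,\gamma\rangle=1$. We may assume
that $\langle\eta,\beta\rangle>0$, so that $\eta$ and $\beta$ are
comparable. If $\eta\ge\beta$ then $\eta\in I$ and $\eta'\in K$. If
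$\eta\le\beta$ then $\eta'\ge\gamma$, so $\eta'\in I$ and $\eta\in K$.

Thus $K$ and its complement in $\Phi^+$ are both closed under sums, and
so $K$ is an inversion set~\cite{Pap}. It contains $\theta$ and no root
orthogonal to $\theta$, so $K=\Inv(w_\nu^{-1})$ for some positive root
$\nu$. If $\nu$ were simple then
$K\setminus\{\theta\}=\Inv(r_\nu w_\nu^{-1})$ would be an inversion set
containing $\beta$ and $\gamma$ but not their sum. Hence $|\nu|\ge2$.
Since $h-2+|\nu|=|K|\le h$, we conclude that $|\nu|=2$ and $|K|=|I|$.
The last equality means that $I\subset H\cup\{\theta\}$, so $\nu$
determines $I$. There are $n-1$ roots of height $2$, and the total
number of ideals is at most $(N-n)+(n-1)$.

{\it Type $B_n$.} The positive roots are partitioned into the chains
\[
\e_i+\e_{i+1}>\dotsb>\e_i+\e_n>\e_i>\e_i-\e_n>\dotsb>\e_i-\e_{i+1}
\qquad(1\le i\le n).
\]
An ideal consists of the first $\lambda_i$ elements of the $i$-th chain
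for each $i$. The $p$-th element of chain $i+1$ lies below the
$(p+1)$-st element of chain $i$. So $\lambda$ is a partition with
distinct parts, all at most $2n-1$. The exponents are $1,3,\dotsc,2n-1$,
so $N$ is the number of partitions of $h=2n$ into odd parts. By Euler's
theorem this is the number of partitions of $2n$ into distinct parts,
and of these the partition $(2n)$ does not occur as a $\lambda$.

{\it Type $F_4$.} The exponents are $1,5,7,11$ and $h=12$, so $N=6$. An
ideal which omits $1122$ or $1221$ has at most $8$ elements. So an ideal
with $12$ elements consists of the $8$ roots of height at least $6$ and
four others. None of the four has height $3$ or less, since such a root
lies below at least four roots of heights $4$ and $5$. The relations
between these two heights are
\[
1120<1220,\ 1121;\qquad 1111<1121;\qquad 0121<1121,\ 0122 .
\]
So the four roots are either $1220$, $1121$, $0122$ and any one root of
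height $4$, or else $\{1220,1121,1120,1111\}$ or
$\{1121,0122,1111,0121\}$. There are $5$ such ideals.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orner and F.~Brenti, {\it Combinatorics of Coxeter
groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Bot} R.~Bott, The space of loops on a Lie group, Michigan Math.
J. 5 (1958), 35--61.

\bibitem{Bou} N.~Bourbaki, {\it Groupes et alg\`ebres de Lie, Chapitres
4, 5 et 6}, Hermann, 1968.

\bibitem{CP} P.~Cellini and P.~Papi, ad-nilpotent ideals of a Borel
subalgebra, J. Algebra 225 (2000), 130--141.

\bibitem{FK} S.~Fomin and A.~N.~Kirillov, Combinatorial $B_n$-analogues
of Schubert polynomials, Trans. Amer. Math. Soc. 348 (1996), 3591--3620.

\bibitem{FS} S.~Fomin and R.~P.~Stanley, Schubert polynomials and the
nilCoxeter algebra, Adv. Math. 103 (1994), 196--207.

\bibitem{Lam} T.~Lam, Schubert polynomials for the affine Grassmannian,
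J. Amer. Math. Soc. 21 (2008), 259--281.

\bibitem{Lam2} T.~Lam, Stanley symmetric functions and Peterson
algebras, arXiv:1007.2871; also in {\it $k$-Schur functions and affine
Schubert calculus}, Fields Institute Monographs 33, Springer, 2014.

\bibitem{LSS} T.~Lam, A.~Schilling and M.~Shimozono, Schubert
polynomials for the affine Grassmannian of the symplectic group, Math.
Z. 264 (2010), 765--811.

\bibitem{LS} T.~Lam and M.~Shimozono, A Little bijection for affine
Stanley symmetric functions, S\'em. Lothar. Combin. 54A (2006).

\bibitem{LS2} T.~Lam and M.~Shimozono, Quantum cohomology of $G/P$ and
homology of affine Grassmannian, Acta Math. 204 (2010), 49--90.

\bibitem{Lit} D.~Little, Combinatorial aspects of the
Lascoux-Sch\"utzenberger tree, Adv. Math. 174 (2003), 236--253.

\bibitem{Pan} D.~Panyushev, Ideals of Heisenberg type and minimax
elements of affine Weyl groups, in {\it Lie groups and invariant
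theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 213, 2005.

\bibitem{Pap} P.~Papi, A characterization of a special ordering in a
root system, Proc. Amer. Math. Soc. 120 (1994), 661--665.

\bibitem{Pet} D.~Peterson, {\it Quantum cohomology of $G/P$}, lectures
at MIT, 1997.

\bibitem{Pon} S.~Pon, Affine Stanley symmetric functions for classical
types, J. Algebraic Combin. 36 (2012), 595--622.

\end{thebibliography}

\end{document}
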